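\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,enumerate,esint}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cH{\mathcal H}
\def\eps{\varepsilon}
\def\loc{{\rm loc}}
\def\id{\operatorname{id}}
\def\dist{\operatorname{dist}}
\def\supp{\operatorname{supp}}
\def\step#1{\medskip\noindent\underline{#1}:}

\title[The critical exponent for weak limits]{The critical exponent for weak limits of Sobolev homeomorphisms and branched covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how much Sobolev regularity is needed for orientation and multiplicity to survive weak convergence. Let $p_m=\lfloor mn/(m+1)\rfloor$, and let $f$ be a weak $W^{1,p}$-limit of continuous, open, sense-preserving, at most $m$-to-one mappings in $\R^n$. If $p>p_m$, then $J_f\ge0$ a.e., and $f$ is at most $m$-to-one on $\{J_f>0\}$ up to a null set. If $p<p_m$, both conclusions fail. The case $m=1$ answers a question of Bouchala, Hencl and Zhu. In fact, for $1<p<\lfloor n/2\rfloor$ every Sobolev mapping is locally a weak limit of homeomorphisms.
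\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be a domain and let $f_k\colon\Omega\to\R^n$ be sense-preserving homeomorphisms converging weakly in $W^{1,p}$ to $f$. Variational models of elasticity require the limit to keep its orientation and to avoid interpenetration. For $p>n-1$ these properties are studied by means of the topological degree on spheres, as in M\"uller and Spector \cite{MS}. Linking numbers allow smaller exponents. Hencl and Mal\'y \cite{HM} proved that the Jacobian of a $W^{1,p}$-homeomorphism does not change sign if $p>\lfloor n/2\rfloor$. In the same range, Hencl and Onninen \cite{HO} obtained $J_f\ge0$ for weak limits, and Bouchala, Hencl and Zhu \cite{BHZ} showed that a weak limit with $J_f>0$ a.e.\ is injective a.e. For $n\le3$ these results include $p=1$, and Petr \cite{Petr} has extended those on the sign to $BV$.

For $p<\lfloor n/2\rfloor$ the Jacobian of a homeomorphism can change sign, by the examples of Hencl and Vejnar \cite{HV} and of Campbell, Hencl and Tengvall \cite{CHT}. The authors of \cite{BHZ} ask whether $\lfloor n/2\rfloor$ is also the sharp exponent for injectivity. Once the mappings are allowed to branch, linking numbers are no longer preserved. For this reason Hencl \cite[Open problem~11]{Hen} asks about the sign of the Jacobian of open and discrete mappings when $\lfloor n/2\rfloor<p\le n-1$.

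We show that orientation and multiplicity have a common critical exponent, and that it depends on the number of sheets. Denote by $\cB_m(\Omega)$ the class of continuous, open, sense-preserving mappings $\Omega\to\R^n$ under which every point has at most $m$ preimages. Thus $\cB_1$ consists of homeomorphisms. Put
\[
p_m:=\Bigl\lfloor\frac{mn}{m+1}\Bigr\rfloor=n-\Bigl\lceil\frac n{m+1}\Bigr\rceil .
\]
These numbers increase from $p_1=\lfloor n/2\rfloor$ to $n-1$, which is reached at $m=n-1$. Our main results are the following two theorems, proved in Section~\ref{sec:proofs}.

\begin{thm}\label{thm:rigid}
Let $n\ge2$, $m\ge1$ and $p_m<p<\infty$. Suppose that $f_k\in\cB_m(\Omega)$ converge weakly to $f$ in $W^{1,p}_\loc(\Omega,\R^n)$. Then $J_f\ge0$ a.e., and there is a null set $\Sigma$ such that $f$ is at most $m$-to-one on $\{J_f>0\}\setminus\Sigma$.
\end{thm}

\begin{thm}\label{thm:flex}
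Let $m\ge1$, $1\le p<p_m$, and let $\Omega\subset\R^n$ be a bounded domain.
\begin{enumerate}[\rm(a)]
\item For every $\phi\in C^\infty(\R^n)$, the mapping $v(x)=(x_1,\dots,x_{n-1},\phi(x))$ is a weak limit in $W^{1,p}(\Omega,\R^n)$ of Lipschitz mappings in $\cB_m(\Omega)$.
\item There is $f\in\cB_m(\R^n)\cap W^{1,p}_\loc$ with $J_f=-1$ a.e.\ on a compact set of positive measure and $J_f>0$ a.e.\ elsewhere.
\item If $m=1$ and $p>1$, then every $v\in W^{1,p}(\R^n,\R^n)$ is a weak limit in $W^{1,p}(\Omega,\R^n)$ of sense-preserving bi-Lipschitz homeomorphisms.
\end{enumerate}
\end{thm}

In (a), take $\phi(x)=x_n+x_1\sin x_n$ and $\Omega=\{x\in(-R,R)^n:1+x_1\cos x_n>0\}$. Then $J_v>0$ on the domain $\Omega$. For large $R$, every point of an open set has a preimage in each slab $|x_n-2\pi l|<\pi/2$, $l=0,\dots,m$. So the multiplicity bound fails below $p_m$ even for smooth limits with positive Jacobian. With $m=1$, this answers the question from \cite{BHZ}. In the setting of Hencl's problem we obtain the exact number of sheets required.

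\begin{corollary}\label{cor}
Let $p\in(1,n-1)$ be a non-integer. The least $m$ for which a mapping in $\cB_m(\R^n)\cap W^{1,p}_\loc$ can have a Jacobian of both signs is
\[
m=\Bigl\lceil\frac{n}{n-\lceil p\rceil}\Bigr\rceil-1 .
\]
\end{corollary}

We do not decide the endpoint $p=p_m$. See \cite{GH} for partial results on homeomorphisms.

The proof of Theorem~\ref{thm:rigid} develops an idea of Dole\v zalov\'a and Molchanova \cite[Section~4]{DM}. They compare a mapping with its differential on a small sphere, deduce by the degree that a ball is covered, and convert this into information about a generalized inverse. Our inverse is $m$-valued. We make the comparison on a polyhedron of dimension only $p_m$, and show that this already determines how the inverse acts on the cohomology of a product of $m+1$ spheres. The use of test sets of low dimension comes from \cite{HM}. The final algebraic step is a form of the cup-length argument of Berstein and Edmonds \cite{BE}; see also \cite{BR}.

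The examples use Alexander's device of mapping a cell onto the complement of a cell \cite{Ale}. The degree stays bounded because the cells are few and long, as in the construction of Drasin and Pankka \cite{DP} following Rickman. Averaging and radial projection are used as in \cite{FF}. Passing to a thin Cantor set and placing a skeleton in a graph are ideas from \cite{HV,CHT}.

\section{Preliminaries}

We write $a_+=\max\{a,0\}$ and $a_-=\max\{-a,0\}$. Derivatives, integrals and Sobolev norms on a simplex are taken within its affine hull.

\subsection{Open and discrete mappings}
Let $g$ be continuous, open and discrete on a domain in $\R^n$. We recall the following facts from \cite{Vai} and \cite[Section~I.4]{Ric}. The set $B_g$ where $g$ is not a local homeomorphism is closed, and both $B_g$ and $g(B_g)$ have empty interior. The local index $i(x,g)$ is nonzero and of constant sign, which is positive exactly when $g$ is sense-preserving. Each $x$ has arbitrarily small neighbourhoods $D$ such that
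\begin{equation}\label{eq:index}
\sum_{z\in D\cap g^{-1}(y)}i(z,g)=i(x,g)\qquad\text{for all }y\in g(D).
\end{equation}
By considering nearby values outside $g(B_g)$, we see that $\sum_{x\in g^{-1}(y)}|i(x,g)|\le m$ for all $y$ if $g$ is at most $m$-to-one.

\subsection{Piecewise smooth mappings}
A continuous mapping $F$ on an open set is \emph{piecewise smooth} (PS) if near each point there are finitely many $C^1$ mappings $F_i$ with $F(x)\in\{F_i(x)\}_i$. Such mappings are locally Lipschitz. The class is closed under composition, maxima and minima, and the inverse of a locally bi-Lipschitz PS homeomorphism is PS; see \cite[Chapter~4]{Sch}.

\begin{lemma}\label{lem:comp}
Let $F$ be PS on an open set $V$, let $\sigma$ be a simplex and $1\le p<\infty$. If continuous mappings $g_k\colon\sigma\to V$ converge to $g\colon\sigma\to V$ uniformly and in $W^{1,p}$, then $F\circ g_k\to F\circ g$ in $W^{1,p}(\sigma)$.
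\end{lemma}

\begin{proof}
By localizing and taking subsequences, assume that one finite family $\{F_i\}$ suffices and that $Dg_k\to Dg$ a.e.\ with an $L^p$ majorant. Almost everywhere on $\{F\circ g_k=F_i\circ g_k\}$ we have $D(F\circ g_k)=DF_i(g_k)Dg_k$, and likewise for $g$. If a point lies in this set for infinitely many $k$, then $F\circ g=F_i\circ g$ there. Hence the derivatives converge a.e., and dominated convergence applies.
\end{proof}

\subsection{Triangulations}
Let $G\subset\R^l$ be open and let $\delta\colon G\to(0,1]$ be $1$-Lipschitz with $\delta\le\dist(\cdot,\partial G)$. A \emph{$\delta$-triangulation} of $G$ is a locally finite triangulation in which each $l$-simplex $\sigma$ has diameter at most $\delta(x)/10$ and inradius at least $c_l\delta(x)$ for all $x\in\sigma$. It is obtained in the usual way from a dyadic Whitney decomposition, by coning from the centres of faces. After a barycentric subdivision, the vertices carry labels $0,\dots,l$ which are distinct on each simplex.

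Given a set of vertices, let $\mu$ be the sum of their barycentric coordinates. A point with $0<\mu<1$ has unique \emph{join coordinates}
\[
x=\mu a+(1-\mu)b,\qquad \mu(a)=1,\quad\mu(b)=0,
\]
with $a,b$ in the smallest simplex containing $x$. They are PS functions of $x$, and
\begin{equation}\label{eq:join}
|\nabla\mu|\le C/\delta,\qquad|Da|\le C/\mu,\qquad|Db|\le C/(1-\mu).
\end{equation}

\section{Orientation and multiplicity}

We use \v Cech cohomology with real coefficients, and $H_c^*$ denotes compact supports. Let $Q=(-1,1)^n$ and let $U$ be a disjoint union of copies $Q_1,\dots,Q_k$ of $Q$. Throughout this section $g\colon U\to\R^n$ is continuous, open and at most $m$-to-one, and $o_\nu=\pm1$ is the sign of its index on $Q_\nu$.

Let $U^+=U\cup\{\infty\}$ be the one-point compactification. The inverse of $g$ is described by the set $W\subset\R^n\times(U^+)^m$ of all $(y,x_1,\dots,x_m)$ in which each $x\in g^{-1}(y)$ occurs $|i(x,g)|$ times and the remaining entries are $\infty$. By \eqref{eq:index}, $W$ is closed. Hence the projection $\varpi\colon W\to\R^n$ is proper, and it identifies $\R^n$ with the quotient of $W$ by the symmetric group.

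Let $S\subset\R^n$ be locally closed. By the transfer theorem for finite group actions \cite[Section~II.19]{Bre}, $\varpi^*$ is an isomorphism of $H_c^*(S)$ onto the invariant part of $H^*_c(\varpi^{-1}S)$. The coordinate $x_i$ maps an open subset of $\varpi^{-1}S$ properly to $g^{-1}S$. Pulling back and extending by zero gives a multiplicative homomorphism $x_i^*\colon H^*_c(g^{-1}S)\to H_c^*(\varpi^{-1}S)$. We can therefore define $\tau\colon H_c^*(g^{-1}S)\to H_c^*(S)$ by
\[
\varpi^*\tau\alpha=\sum_{i=1}^m x_i^*\alpha .
\]

\begin{lemma}\label{lem:transfer}
The homomorphisms $\tau$ commute with restrictions to closed subsets, extensions by zero and connecting homomorphisms. Moreover,
\begin{enumerate}[\rm(i)]
\item $\tau(g^*\gamma\cdot\alpha)=\gamma\cdot\tau\alpha$ for $\gamma\in H^*(S)$;
\item $\int\tau\alpha=o_\nu\int\alpha$ if $S$ is open and $\alpha\in H^n_c(Q_\nu\cap g^{-1}S)$.
\end{enumerate}
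\end{lemma}

\begin{proof}
The first statement holds for $\varpi^*$ and each $x_i^*$, and (i) follows from $g\circ x_i=\varpi$. For (ii), extend by zero to $S=\R^n$. Since $H_c^n(Q_\nu)=\R$, it suffices to test one nonzero class. Choose a ball $D\subset Q_\nu$ on which $g$ is a homeomorphism, a nonzero $\omega\in H_c^n(g(D))$, and $\alpha=(g|_D)^*\omega$. The set $\varpi^{-1}(g(D))$ is the disjoint union of the open sets $\{x_i\in D\}$. Thus $\sum x_i^*\alpha=\varpi^*\omega$, and $\tau\alpha=\omega$.
\end{proof}

\begin{prop}\label{prop:test}
There are a compact polyhedron $A\subset Q$ of dimension at most $p_m$ and a number $\eps>0$, depending only on $n$ and $m$, with the following property. If $|g(x)-x|<\eps$ on every copy of $A$, then $k\le m$ and $o_\nu=1$ for all $\nu$.
\end{prop}

\begin{proof}
If $p_m=n-1$, take $A=\partial(\frac12Q)$ and $\eps=\frac12$. The degree of $g$ at $0$ on each copy of $\frac12Q$ is then $1$, which gives both claims. From now on let $l=n-1-p_m\ge1$. By the definition of $p_m$ we have $(m+1)l<n$.

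\step{Step 1. The polyhedron}
A product of spheres embeds in Euclidean space with codimension one. Let $M\subset Q$ be a polyhedral copy of $(\mathbb S^l)^{m+1}$ with a base point $*$. There are $b_1,\dots,b_{m+1}\in H^l(M)$ with $b_1\cdots b_{m+1}\ne0$.

We construct a singular retraction onto $M$, as in \cite{HL}. Triangulate $\overline Q$ with $M$ as a subcomplex, and let $P$ be the union of $M$, $\partial Q$ and the $l$-skeleton. Since $M$ is $(l-1)$-connected, there is a mapping $P\to M$ equal to the identity on $M$ and to $*$ on $\partial Q$. Let $A$ be the union of the simplices of the barycentric subdivision which miss $P$. Then $\dim A\le n-l-1=p_m$, and $\overline Q\setminus A$ retracts onto $P$. We obtain
\[
\varrho\colon\overline Q\setminus A\to M,\qquad\varrho|_M=\id,\qquad\varrho|_{\partial Q}=*.
\]
Choose $\eps$ so that $N'=\{\dist(\cdot,A)<2\eps\}$ is relatively compact in $Q\setminus M$.

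\step{Step 2. The action of the inverse on $H^*(M)$}
Fix $\nu$ and identify $Q_\nu$ with $Q$. Let $N$ be an open neighbourhood of $A$ on which $\dist(\cdot,A)<\eps$ and $|g-\id|<\eps$. Then $g|_N\colon N\to N'$ is homotopic to the inclusion. Put $S=\R^n\setminus N'$.

A class $b\in H^j(M)$ with $0<j<n$ gives
\[
\beta=\varrho^*b\in H^j(\overline Q\setminus N,\partial Q)=H^j_c(Q\setminus N),\qquad\alpha=\partial\beta\in H^{j+1}_c(N),
\]
where $\partial$ is the connecting homomorphism. Restrict $\beta$ to $Q\cap S$ and to $Q_\nu\cap g^{-1}S$, and extend by zero. This gives $\beta'\in H^j_c(S)$ and $\beta''\in H^j_c(g^{-1}S)$. By naturality, $\partial\beta'$ and $\partial\beta''$ are the extensions of $\alpha$ by zero to $N'$ and $g^{-1}N'$. For every $\gamma\in H^{n-j-1}(N')$, Lemma~\ref{lem:transfer} yields
\[
\int_{N'}\gamma\cdot\partial\tau\beta''=o_\nu\int_Ng^*\gamma\cdot\alpha=o_\nu\int_N\gamma\cdot\alpha=o_\nu\int_{N'}\gamma\cdot\partial\beta'.
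\]
By Poincar\'e duality in $N'$, we have $\partial(\tau\beta''-o_\nu\beta')=0$. Since $H_c^j(\R^n)=0$, it follows that $\tau\beta''=o_\nu\beta'$. Let $\beta_\nu(b)$ be the restriction of $\beta''$ to $g^{-1}M$. Restricting the last identity to $M$, we get
\begin{equation}\label{eq:trace}
\sum_{i=1}^mx_i^*\beta_\nu(b)=o_\nu\,\varpi^*b\qquad\text{in }H^*(\varpi^{-1}M)
\end{equation}
for all $b$ of positive degree. Each $\beta_\nu$ is multiplicative. Also $\beta_\nu(b)\beta_{\nu'}(b')=0$ for $\nu\ne\nu'$, because these classes live on different copies of $Q$.

\step{Step 3. Products}
Suppose that $k\ge m+1$. Multiply the identities \eqref{eq:trace} for $b=b_\nu$, $\nu=1,\dots,m+1$. In each term on the left some index $i$ occurs twice, so the term vanishes. Hence $\varpi^*(b_1\cdots b_{m+1})=0$, contrary to the injectivity of $\varpi^*$.

Suppose next that $o_\nu=-1$. For homogeneous classes $c_1,\dots,c_r$ of positive degree put
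\[
s_r(c_1,\dots,c_r)=\sum_{i_1,\dots,i_r\text{ distinct}}x_{i_1}^*\beta_\nu(c_1)\cdots x_{i_r}^*\beta_\nu(c_r).
\]
We claim that $s_r(c_1,\dots,c_r)=(-1)^rr!\,\varpi^*(c_1\cdots c_r)$. For $r=1$ this is \eqref{eq:trace}. Further,
\[
s_r(c_1,\dots,c_r)\,s_1(c)=s_{r+1}(c_1,\dots,c_r,c)+\sum_{j=1}^r\pm s_r(c_1,\dots,c_jc,\dots,c_r),
\]
where the sign comes from moving $c$ past $c_{j+1},\dots,c_r$. By induction, each signed summand equals $(-1)^rr!\,\varpi^*(c_1\cdots c_rc)$, and the left side is the negative of this class. The claim follows. But $s_{m+1}$ is an empty sum, so again $\varpi^*(b_1\cdots b_{m+1})=0$, a contradiction.
\end{proof}

\section{Branched covers with prescribed values on a skeleton}

In this section $p_m\ge2$, $q=p_m-1$ and $d=n-p_m$. Thus $n\ge3$ and
\begin{equation}\label{eq:count}
q,d\ge1,\qquad q+d=n-1,\qquad(m+1)d\ge n.
\end{equation}
Write $x=(x',x_n)$ and $\pi(x)=x'$, and identify $\R^{n-1}$ with $\{x_n=0\}$. Let $E$ be a nonempty compact subset of the $x_1$-axis of upper box dimension less than $1$. Let $X$ be a bounded union of $q$-simplices $e\subset\R^n\setminus E$ with disjoint relative interiors, locally finite in $\R^n\setminus E$.

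We say that $X$ is in \emph{general position} if $\pi$ is injective on each $e$, the simplices $e'=\pi(e)$ overlap only in $\cH^q$-null sets, and $\pi(X)\cap E=\varnothing$. The corresponding conditions hold for the projection along almost every direction. Indeed, the first two exclude countably many subspaces of dimension at most $q+1<n$. The third excludes a locally Lipschitz image of $X\times E$ in the unit sphere, and $\dim_H(X\times E)<n-1$.

Fix a smooth Lipschitz function $\phi$ and put $v(x)=(x',\phi(x))$. We call $F\in\cB_m(\R^n)$ \emph{regular} if it is PS outside $E$, $J_F>0$ a.e., $F=v$ on $E$, and $F^{-1}(v(E))=E$.

\begin{prop}\label{prop:skeleton}
Let $X$ be in general position and $q<p<q+1$. For any numbers $\kappa_e>0$ there is a regular $F$ such that $\|F-v\|_{W^{1,p}(e)}<\kappa_e$ for all $e$.
\end{prop}

We will move $X$ into $m$ ordered graphs. The regions between consecutive graphs will be cells, and each of them will contribute one extra sheet.

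Let $G=\R^{n-1}\setminus E$ and $s(x')=x_{n-1}$, so that $s=0$ on $E$. Since $X\cup E$ is compact and $\pi(X)\subset G$, there is a continuous function $h\ge|s|$ on $\R^{n-1}$ which vanishes on $E$, is smooth and positive on $G$, and satisfies $|x_n|<h(x')/2$ on $X$. On $G\times\R$ we use the coordinates $(x',t)$, where $t=x_n/h(x')$. We also fix the cut-off $\lambda(t)=\min\{1,(2-|t|/4)_+\}$.

A homeomorphism of $G\times\R$ is \emph{admissible} if it is PS and locally bi-Lipschitz, equals the identity for $|t|\ge8$, and changes $x'$ by an amount tending to zero, uniformly in $t$, as $x'\to E$. In the original coordinates it extends by the identity to a sense-preserving homeomorphism of $\R^n$. This extension and its inverse are PS outside $E$. Compositions of admissible homeomorphisms are admissible, and precomposition with them preserves regularity.

\begin{lemma}\label{lem:cells}
Let $U_0\le\dots\le U_{m-1}$ be PS functions $G\to[-2,2]$. Suppose that each set
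\[
\Delta_j=\{U_{j-1}<t<\tfrac12(U_{j-1}+U_j)\},\qquad1\le j\le m-1,
\]
is mapped by an admissible homeomorphism onto $\{0<t<s_-/h\}$. Then there is a regular $F_0$ which equals $v$ on all the graphs $\{t=U_j\}$.
\end{lemma}

\begin{proof}
We work in the original coordinates, where $\{0<t<s_-/h\}$ is the convex wedge $\{0<x_n<-x_{n-1}\}$. A piecewise linear homeomorphism maps this wedge onto a half-space. By conjugating a reflection we obtain a sense-reversing homeomorphism $\rho_j$ of $\R^n$ which fixes $\partial\Delta_j\supset E$ and interchanges $\Delta_j$ with its exterior. It is PS and locally bi-Lipschitz outside $E$.

Put $Z_j(x)=x_n-hU_j\lambda(x_n/h)$, with $Z_j=x_n$ over $E$. This function is continuous and PS outside $E$. It vanishes on the $j$th graph and has slope at least $1/2$ in $x_n$. Let $Z$ equal $Z_0$ below the lowest graph, $Z_{m-1}$ above the highest, and $\max\{-Z_{j-1},Z_j\}$ between graphs $j-1$ and $j$. For $\Lambda>2\operatorname{Lip}\phi$ define
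\[
\Psi=(x',\phi+\Lambda Z),\qquad\Psi_j=(x',\phi-\Lambda Z_{j-1}).
\]
Then $\Psi=v$ on the graphs and on $E$. On a vertical line, the last coordinate of $\Psi$ strictly decreases in each $\Delta_j$ and strictly increases on the remaining intervals. Each $\Psi_j$ is a sense-reversing homeomorphism of $\R^n$ which equals $\Psi$ on $\overline{\Delta_j}$. Set
\[
F_0=\Psi_j\circ\rho_j\ \text{ on }\Delta_j,\qquad F_0=\Psi\ \text{ outside }\textstyle\bigcup_j\Delta_j .
\]
This mapping is continuous, finite-to-one and PS outside $E$.

Let $Y$ be the union of $E$, the graphs, and the graphs of the functions $\frac12(U_{j-1}+U_j)$. Both $Y$ and $F_0(Y)$ are finite unions of continuous graphs over $\R^{n-1}$. Outside $Y$, the mapping $F_0$ is locally bi-Lipschitz and sense-preserving. Let $y\notin F_0(Y)$ belong to exactly $k$ of the sets $\Psi(\Delta_j)$. Counting crossings on a vertical line gives $k+1$ preimages of $y$ outside $\bigcup\Delta_j$. Since $F_0(\Delta_j)=\R^n\setminus\Psi(\overline{\Delta_j})$, there are $m-1-k$ further preimages under $F_0$. So there are $m$ in total.

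Given $x$, take a small ball $B$ about $x$ with $F_0(x)\notin F_0(\partial B)$. The degree $\deg(F_0,B,\cdot)$ is constant near $F_0(x)$. It is positive at points of $F_0(B)\setminus F_0(Y)$, and such points occur arbitrarily near $F_0(x)$. Thus $F_0$ is open and sense-preserving. By openness, no point has more than $m$ preimages. Finally, $F_0^{-1}(v(E))=E$, because $F_0$ is injective on each $\overline{\Delta_j}\supset E$ and $\Psi$ is injective on the vertical lines through $E$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:skeleton}]
Two mappings on $X$ will be called \emph{close} if their distance in $W^{1,p}(e)$ is below a prescribed tolerance for every $e$. Since $p>q$, Lemma~\ref{lem:comp} shows that composition with a fixed PS mapping is continuous in this sense. A \emph{small function} is a positive smooth function on $G$ whose $C^1$ norms are below prescribed tolerances on a locally finite cover by compact sets. Such functions exist by a partition of unity. As the family $\{e'\}$ is locally finite in $G$, convergence with respect to a small function need only be checked on each $e$ separately.

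Each homeomorphism below changes one coordinate by an increasing PS function whose slope is locally bounded below. It is therefore locally bi-Lipschitz.

\step{Step 1. Cut-offs and a coloured triangulation}
In the coordinates $(x',t)$, the simplex $e$ is the graph over $e'$ of a function $\ell_e\in C^\infty(G)$ with $|\ell_e|<1/2$ on $e'$. Choose a compact set $M_e\subset e'$ which misses the projections of all other simplices. We can make $\cH^q(e'\setminus M_e)$ as small as we wish.

Choose smooth $\zeta_e\colon G\to[0,1]$, equal to $1$ near $M_e$, with disjoint, locally finite, compact supports. We require that $\supp\zeta_e$ misses the other projected simplices and that $|\ell_e|<1/2$ there. Put $u=\sum\zeta_e\ell_e$. Take a smooth $\chi$ with bounded support such that $0\le\chi\le1-\sum\zeta_e$, with equality on the right near $\pi(X)$. Then $|u|+\chi\le1$ and
\begin{equation}\label{eq:sheet}
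u+\chi\ell_e=\ell_e\quad\text{near }e'.
\end{equation}
Take also a smooth $\theta\colon G\to[0,1]$ equal to $1$ near $\bigcup M_e$ and to $0$ near $\supp\chi$.

Choose a $\delta$-triangulation of $G$ with $\delta(|\nabla\chi|+|\nabla\theta|)\le1$. Let $\delta$ be so small that on $B(x',\delta(x'))$ we have \eqref{eq:sheet} if $x'\in e'$, $\theta=1$ if $x'\in M_e$, and $\theta=0$ if $x'\in\supp\chi$. By \eqref{eq:count}, the $n$ labels can be divided into \emph{colours} $0,\dots,m$, each containing at most $d$ labels.

For $\xi$ in a ball $B(0,c_n)\subset\R^{n-1}$ with $c_n$ small, move each vertex $z$ to $z+\delta(z)\xi$. The resulting triangulation is the image of the old one under the bi-Lipschitz homeomorphism $\tau_\xi(z)=z+\bar\delta(z)\xi$, where $\bar\delta$ is the piecewise affine interpolant of $\delta$. Its simplices have diameter at most $\delta/4$, and \eqref{eq:join} holds uniformly in $\xi$. In this triangulation let $\mu_j$ be the sum of the barycentric coordinates of colour $j$, and put
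\[
K_j=\{\mu_j=1\},\qquad\omega_\xi=\sum_{j=0}^m\frac1{1-\mu_j}.
\]
We have $\dim K_j\le d-1$. The equation $\tau_\xi(z)=x'$ means $\xi=(x'-z)/\bar\delta(z)$. Since $q+d-1<n-1$, it follows that $\pi(X)$ misses every $K_j$ for a.e.\ $\xi$.

For fixed $x'$, this expression for $\xi$ is $C/\delta(x')$-Lipschitz in $z\in B(x',\delta(x')/2)$. As $\omega_\xi=\omega_0\circ\tau_\xi^{-1}$, the area formula gives
\begin{equation}\label{eq:average}
\fint\omega_\xi(x')^p\,d\xi\le C\fint_{B(x',\delta(x')/2)}\omega_0^p\le C.
\end{equation}
The last inequality holds because, on each simplex of full dimension, $1-\mu_j$ is a sum of at least $n-d=q+1>p$ barycentric coordinates.

\step{Step 2. Pushing $X$ into graphs}
Put $w_j=2(\mu_0+\dots+\mu_j)-1$, so that $w_{-1}=-1$ and $w_m=1$. Let $\Gamma$ be the union of the graphs of $w_0,\dots,w_{m-1}$, and let $L_j=\{w_{j-1}<t<w_j\}$ for $0\le j\le m$.

Use the join coordinates $(a,b,\mu)$ of $\mu=\mu_j$, and write $c=w_j(b)$. Along a join segment, $w_j=\mu+(1-\mu)c$ and $w_{j-1}=-\mu+(1-\mu)c$. Hence a point with $|t|<1$ lies in $L_j$ exactly when $\mu>\nu$, where
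\[
\nu=\frac{t-c}{1-c}\ \text{ if }t\ge c,\qquad\nu=\frac{c-t}{1+c}\ \text{ if }t\le c.
\]
On $L_j\cap\{\mu_j<1\}$ define $P$ by keeping $a,b,t$ and replacing $\mu$ with $\min\{\mu,\nu+\theta(b)\}$. It extends continuously by the identity to $\Gamma$, and $P(x)\in\Gamma$ whenever $\theta(b)=0$. The new value of $\mu$ does not exceed the old one, and $|a-b|\le\delta$. So \eqref{eq:join} shows that the local Lipschitz constant of $P$ is at most $C\omega_\xi$ for $|t|\le1/2$.

Let $V(x',t)=(x',u+\chi t)$ and $g_1=V\circ P|_X$. If $x\in e$ and $x''=\pi P(x)$, then \eqref{eq:sheet} gives
\[
g_1(x)=\bigl(x'',\ \ell_e(x'')+\chi(x'')(\ell_e(x')-\ell_e(x''))\bigr).
\]
Since $|x''-x'|\le\delta$ and $\delta|\nabla\chi|\le1$, we obtain $|Dg_1|\le C_e\omega_\xi$. Here $C_e$ is independent of the sets $M_e$, the cut-offs, $\delta$ and $\xi$. Over $M_e$ we have $g_1=\id$. By \eqref{eq:average},
\[
\fint\|g_1-\id\|_{W^{1,p}(e)}^p\,d\xi\le C_e\cH^q(e'\setminus M_e).
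\]
Divide by the $p$th powers of the prescribed tolerances and sum over $e$. For suitable sets $M_e$ the sum is less than $1$. We can thus fix $\xi$ such that $\pi(X)$ misses all $K_j$ and $g_1$ is close to the inclusion.

\step{Step 3. Replacing $P$ by a homeomorphism}
For a small function $\eps$, define $P_\eps$ like $P$, but replace $\mu$ with
\[
\min\Bigl\{\mu,\ \max\Bigl\{\nu+\theta(b)+(4|t|-2)_++\eps(b)(1+\mu),\ \mu+1-\frac{1-\mu}{\eps(b)}\Bigr\}\Bigr\}.
\]
This expression is strictly increasing in $\mu$. It equals $\mu$ if $\mu\le\nu+\eps(b)$, if $\mu\ge1-\eps(b)$, or if $|t|\ge3/4$. So $P_\eps$, extended by the identity, is admissible. It preserves the cylinder over each simplex.

When $\eps$ is small, the second entry of the maximum is negative on $e$. The mappings $P_\eps|_e$ are then uniformly Lipschitz, as in Step~2. They agree with $P$ on $\Gamma$, and by Lemma~\ref{lem:comp} they converge to $P$ locally in $W^{1,p}(e\setminus\Gamma)$. Hence $P_\eps\to P$ in $W^{1,p}(e)$.

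For another small function $\eta$ and $1\le j\le m-1$, put
\begin{gather*}
U_0=u+\chi w_0,\qquad a_j=2\chi(\mu_j-\eta)_+,\\
V_\eta(x',t)=\Bigl(x',\ U_0+\sum_{j=1}^{m-1}\min\{\chi(t-w_{j-1}-\eta)_+,a_j\}\Bigr).
\end{gather*}
Over $\supp\chi$ the set $P(X)$ lies in $\Gamma$, so $V_0\circ P=g_1$. Also, $V_\eta$ is a PS function of $(x',t,\eta)$. Therefore $V_\eta\circ P_\eps$ is close to $g_1$ when $\eta$ and $\eps$ are small. Fix them so that, in addition, $|\nabla\eta|\le1/20$ and $8\eps(b)<\eta(x')$ whenever $b$ and $x'$ lie in a common simplex.

Let $X_1=P_\eps(X)$, and let $R$ be the union of all simplices which meet a simplex meeting $\supp\chi$. On $R$ we have $\theta=0$, so for points of $X\cap L_j$ over $R$ the new value of $\mu$ lies between $\nu$ and $\nu+2\eps(b)$. Consequently, over $R$ the vertical distance from a point of $X_1$ to $\Gamma$ is less than $\eta/2$. For $c_0\in(0,1/4)$ put
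\[
t_j=\tfrac12(w_{j-1}+w_j)+c_0\eta,\qquad O_j=\pi(X_1\cap\{t=t_j\}).
\]
The distance bound implies
\begin{gather}
V_\eta(x',t)=\Bigl(x',\ U_0+\sum_ja_j\mathbf 1_{\{t>t_j\}}\Bigr)\quad\text{on }X_1,\label{eq:jump}\\
\mu_j<\tfrac34\eta\quad\text{on }O_j\cap R.\label{eq:miss}
\end{gather}
The sets $O_j$ are bounded and closed in $G$. By the coarea formula on the simplices of $X$, we can choose $c_0$ so that $\dim_HO_j\le q-1$ for all $j$.

\step{Step 4. Separating $\supp a_j$ from $O_j$}
Fix $j$. We construct a homeomorphism $\Theta_j$ of $G$ such that
\begin{equation}\label{eq:separate}
s\circ\Theta_j<0\ \text{ on }\supp a_j,\qquad s\circ\Theta_j>0\ \text{ on }O_j.
\end{equation}
Consider the vertices of colour $j$ which belong to simplices meeting $\supp\chi$. Let $\mu$ now be the sum of their barycentric coordinates, and let $K=\{\mu=1\}$. Then $\{\mu>0\}\subset R$, and $\mu\le\mu_j$ with equality on $\supp\chi$. Hence $\mu\ge\eta$ on $\supp a_j$, while $\mu<\frac34\eta$ on $O_j$ by \eqref{eq:miss}.

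The sets $K$, $O_j$ and $E$ are disjoint. By \eqref{eq:count}, the product of any two of them has Hausdorff dimension less than $n-2$. So there is a vector $\mathbf n\in\R^{n-1}$ with $s(\mathbf n)=1$ such that no line parallel to $\mathbf n$ meets two of these sets. Write $x'=y+s\mathbf n$ with $y\in\{s=0\}$.

Since $K\cup E$ and $O_j\cup E$ are compact, the $y$-projections of $K$ and $O_j$ are disjoint closed subsets of $\{s=0\}\setminus E$. Choose a smooth function $\varsigma$ on this open set, with values in $[-1,1]$, equal to $-1$ on the first projection and $1$ on the second. As with $h$, there is a continuous function $h_1(y)$, zero on $E$ and smooth and positive elsewhere, such that $|s|<h_1(y)$ on $K\cup O_j$. Define $T$ by
\[
s\mapsto s+\varsigma(y)h_1(y)\lambda(s/h_1(y)),
\]
and let it fix the lines through $E$. Then $s\circ T<0$ on $K$ and $s\circ T>0$ on $O_j$.

Next use the join coordinates of $\mu$ and a small function $\eps_1$ to define $S$ by
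\[
\mu\mapsto\max\bigl\{\mu,\ \min\{10\mu/\eta(b)-8,\ 1-\eps_1(b)(2-\mu)\}\bigr\}.
\]
This expression is strictly increasing, and it equals $\mu$ near $\mu=0$ and $\mu=1$. We have $|\eta(x')-\eta(b)|\le\mu/20$. On $O_j$ this gives $\mu\le0.8\,\eta(b)$, so $S$ fixes $O_j$. On $\supp a_j$ it gives $\mu\ge0.9\,\eta(b)$, so the new value of $\mu$ is at least $1-2\eps_1(b)$. For small $\eps_1$, therefore, $S(\supp a_j)$ lies in the neighbourhood $\{s\circ T<0\}$ of $K$. Thus $\Theta_j=T\circ S$ satisfies \eqref{eq:separate}.

For $r\in[0,1]$ the mappings $T^r=(1-r)\id+rT$ and $S^r=(1-r)\id+rS$ are also homeomorphisms. Hence
\begin{equation}\label{eq:lift}
(x',t)\mapsto\bigl(T^{\lambda(t)}\circ S^{\lambda(t)}(x'),\ t\bigr)
\end{equation}
is admissible. It equals $\Theta_j\times\id$ for $|t|\le4$.

\step{Step 5. The final graphs}
For a small function $\beta$ put
\[
A_j=a_j+\beta\,(s\circ\Theta_j)_-,\qquad U_j=U_0+A_1+\dots+A_j.
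\]
Since $|u|+\chi\le1$, we may assume that $|U_j|\le2$. The support of $A_j$ does not depend on $\beta$, and it misses $O_j$ by \eqref{eq:separate}. As $\pi\colon X_1\to G$ is proper, there is a positive smooth $\gamma$ such that $|t-t_j|\ge\gamma$ on the part of $X_1$ over $\supp A_j$. Define
\[
H(x',t)=U_0+\sum_jA_j\min\{1,(t-t_j)_+/\gamma\},\qquad g=(x',H)\circ P_\eps|_X.
\]
On $X_1$ we have $H=U_0+\sum A_j\mathbf 1_{\{t>t_j\}}$. Since $t_1\le\dots\le t_{m-1}$, the set $g(X)$ lies in the graphs of $U_0,\dots,U_{m-1}$. By \eqref{eq:jump}, we can fix $\beta$ so that $g$ is close to $V_\eta\circ P_\eps$, and hence to the inclusion.

We verify the hypothesis of Lemma~\ref{lem:cells}. The admissible mapping $t\mapsto t-U_{j-1}\lambda(t)$ takes $\Delta_j$ onto $\{0<t<A_j/2\}$. By \eqref{eq:separate}, $A_j$ is the product of $(s\circ\Theta_j)_-$ and a positive PS function. So \eqref{eq:lift} takes this set onto $\{0<t<ks_-\}$, where $k$ is positive and PS and $ks_-\le2$. Finally, fix all points with $t\notin[0,8]$, and on $[0,8]$ apply
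\[
t\mapsto\frac{\min\{t,ks_-\}}{kh}+\frac{8-s_-/h}{8-ks_-}\,(t-ks_-)_+.
\]
This mapping is admissible, and the resulting set is $\{0<t<s_-/h\}$. Lemma~\ref{lem:cells} gives a regular $F_0$ with $F_0\circ g=v\circ g$, which is close to $v$.

The function $H$ is nondecreasing in $t$, and $|H|\le2$. For a small function $\alpha$, let $H_\alpha$ replace $t$ by $H+\alpha t$ when $|t|\le1$, fix $t$ when $|t|\ge4$, and be affine in $t$ on the two remaining intervals. Then $H_\alpha$ is admissible, and $H_\alpha\circ P_\eps\to g$ in each $W^{1,p}(e)$ as $\alpha\to0$. Since $F_0$ is already fixed, Lemma~\ref{lem:comp} shows that $F=F_0\circ H_\alpha\circ P_\eps$ has the required properties for small $\alpha$.
\end{proof}

The proposition gives no estimate away from $X$. A reparametrization supplies one.

\begin{lemma}\label{lem:concentrate}
Let $1\le p<q+1$, and let $F$ be PS on an open subset of $\R^n$ with a $\delta$-triangulation. There is a sense-preserving, locally bi-Lipschitz PS homeomorphism $\Phi$ which preserves every simplex, fixes the $q$-skeleton, and satisfies
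\begin{equation}\label{eq:energy}
\fint_\sigma|D(F\circ\Phi)|^p\le C(n,p)\Bigl(1+\max_{e\subset\sigma,\ \dim e=q}\fint_e|DF|^p\Bigr)
\end{equation}
for every simplex $\sigma$ of dimension at least $q$.
\end{lemma}

\begin{proof}
We treat the dimensions $i=q+1,\dots,n$ in turn, replacing $F$ by its reparametrization after each stage. Let $\sigma$ be an $i$-simplex with barycentre $0$ and Minkowski functional $\|\cdot\|$. Put
\[
\psi_\eps(x)=\min\{\|x\|/\eps,\ 1-\eps+\eps\|x\|\}\,\frac x{\|x\|}.
\]
These are bi-Lipschitz PS homeomorphisms of $\sigma$ which fix its boundary, and $|D\psi_\eps|\le C/\|x\|$. Since $p<i$ and $F|_\sigma$ is Lipschitz, the integral of $|D(F\circ\psi_\eps)|^p$ over $\{\|x\|<r\}$ tends to zero with $r$, uniformly in $\eps$. On $\{\|x\|\ge r\}$, Lemma~\ref{lem:comp} gives convergence to $F(x/\|x\|)$. Hence for small $\eps$,
\[
\fint_\sigma|D(F\circ\psi_\eps)|^p\le1+C\fint_{\partial\sigma}|DF|^p.
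\]

Extend $\psi_\eps$ to the star of $\sigma$ as follows. In $\mu a+(1-\mu)b$, with $a\in\sigma$ and $b$ in the link, replace $a$ by $a+(2\mu-1)_+(\psi_\eps(a)-a)$. This gives a bi-Lipschitz PS homeomorphism, isotopic to the identity, which preserves all simplices and fixes those not containing $\sigma$. Compose these extensions over all $i$-simplices. The composition is locally finite, fixes the $(i-1)$-skeleton, and agrees with the chosen $\psi_\eps$ on each $i$-simplex. Iterating the estimate gives \eqref{eq:energy}.
\end{proof}

\section{Proofs of Theorems \ref{thm:rigid} and \ref{thm:flex} and Corollary \ref{cor}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
For $x$ outside a null set $\Sigma$, the mappings $(f(x+r\,\cdot)-f(x))/r$ converge to $Df(x)$ in $W^{1,p}_\loc$ as $r\to0$; see \cite[Section~6.1]{EG}. Let $x_1,\dots,x_k\notin\Sigma$ be distinct points with a common value $y$ and invertible differentials $L_\nu=Df(x_\nu)$. It suffices to show that $k\le m$ and $\det L_\nu>0$ for all $\nu$.

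For small $r$, the sets $x_\nu+rL_\nu^{-1}(2Q)$ are disjoint and relatively compact in $\Omega$. On $2Q$ put
\[
u^\nu(z)=\frac{f(x_\nu+rL_\nu^{-1}z)-y}r,
\]
and define $u_j^\nu$ in the same way from $f_j$. Take $A$ and $\eps$ from Proposition~\ref{prop:test}. We have $u^\nu\to\id$ in $W^{1,p}(2Q)$ as $r\to0$, and $p>\dim A$. By Fubini's theorem and Morrey's inequality, we can fix $r$ and a set of translations $a\in Q$ of positive measure such that $\|u^\nu-\id\|_{L^\infty(\sigma)}<\eps/2$ for all $\nu$ and all simplices $\sigma$ of $A+a$.

After passing to a subsequence, $u_j^\nu\to u^\nu$ in $L^p(\sigma)$ for a.e.\ $a$. By Fatou's lemma, for a.e.\ $a$ a further subsequence is bounded in all these spaces $W^{1,p}(\sigma)$, and so it converges uniformly on $A+a$. Thus for some $a$ and $j$, the mapping defined on $Q_\nu$ by $g(z)=u_j^\nu(z+a)-a$ satisfies the hypotheses of Proposition~\ref{prop:test}. Its orientation on $Q_\nu$ is the sign of $\det L_\nu$, and both claims follow.
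\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flex}]
Put $q=p_m-1$. In (a) and (b) we may increase $p$, and so assume $q<p<q+1$.

\step{Part (a)}
We may assume that $\phi$ has compact support. Take a $\delta$-triangulation of $\R^n$ with $\delta\equiv r$. Let $X$ consist of the $q$-faces of the $n$-simplices meeting $\Omega$, and let $E$ be a distant point of the $x_1$-axis. For a generic rotation of the triangulation, $X$ is in general position. Apply Proposition~\ref{prop:skeleton} with small tolerances, and then Lemma~\ref{lem:concentrate}.

The mappings $f_r=F\circ\Phi$ belong to $\cB_m(\Omega)$ and are Lipschitz on $\Omega$. By \eqref{eq:energy}, their mean energies on these $n$-simplices and on their faces of dimension at least $q$ are bounded independently of $r$. By the Poincar\'e and trace inequalities, the mean of $f_r$ over such an $n$-simplex differs by $O(r)$ from its mean over a $q$-face. Hence $\|f_r-v\|_{L^p(\Omega)}=O(r)$, and $f_r\rightharpoonup v$ in $W^{1,p}(\Omega)$.

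\step{Part (b)}
Let $\cC$ be a Cantor set of positive measure, built from a cube centred at $0$ by repeatedly selecting $2^n$ disjoint closed cubes in the interior of each cube. Build $E$ from the same initial cube, using subcubes of relative size $4^{-n}$ centred on the $x_1$-axis. Then $E$ has upper box dimension at most $1/2$. Two such families of subcubes are related by a piecewise linear homeomorphism which fixes the boundary of the parent cube and is a homothety on each subcube. Iteration gives a homeomorphism $\psi$ of $\R^n$, locally piecewise linear outside $\cC$, with $\psi(\cC)=E$.

Take a $\delta$-triangulation of $\R^n\setminus\cC$. Let $X_0$ consist of the $q$-faces of the $n$-simplices meeting a fixed bounded neighbourhood of $\cC$. After subdivision, $X=\psi(X_0)$ is a locally finite union of simplices. Composing $\psi$ with a linear mapping which fixes the $x_1$-axis, we put $X$ in general position.

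Apply Proposition~\ref{prop:skeleton} to the reflection $v(x)=(x',-x_n)$, and put $F_1=\psi^{-1}\circ v\circ F\circ\psi$. This mapping is open, sense-reversing and at most $m$-to-one. It fixes $\cC$, and it is PS elsewhere because $F^{-1}(E)=E$. By Lemma~\ref{lem:comp}, the tolerances can be chosen so that $\fint_e|DF_1|^p\le C$ for all $q$-faces $e$ of $X_0$.

The homeomorphism $\Phi$ given by Lemma~\ref{lem:concentrate} for $F_1$ preserves simplices, so it extends by the identity to $\cC$. Then $F_1\circ\Phi-\id$ is continuous, vanishes on $\cC$, and is locally Lipschitz elsewhere. By \eqref{eq:energy}, its derivative is $p$-integrable on bounded subsets of $\R^n\setminus\cC$. For each component $w$, the functions $(w-\eps)_+-(w+\eps)_-$ vanish near $\cC$ and converge to $w$ in $W^{1,p}_\loc(\R^n)$. Hence $F_1\circ\Phi\in W^{1,p}_\loc$, and its differential is the identity a.e.\ on $\cC$. The mapping $f=v\circ F_1\circ\Phi$ has the required properties.

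\step{Part (c)}
Now $2q+2\le n$. Suppose first that $v$ is smooth, and take the triangulation and $X$ as in (a). Let $\tilde v$ be affine on the simplices, with vertex values within $r^2$ of those of $v$. By a generic perturbation of the vertices and these values, each mapping
\[
P_i=(\tilde v_1,\dots,\tilde v_{i-1},x_{i+1},\dots,x_n)\colon X\to\R^{n-1},\qquad i=1,\dots,n,
\]
takes any $2q+2$ vertices to affinely independent points. So $P_i$ is injective, and there is a piecewise linear function $g_i$ on $\R^{n-1}$ with $g_i\circ P_i=\tilde v_i-x_i$. Let $S_i$ be the shear which adds to the $i$th coordinate the value of $g_i$ at the other coordinates. Then $F=S_n\circ\dots\circ S_1$ is a sense-preserving piecewise linear homeomorphism equal to $\tilde v$ on $X$.

As in (a), Lemma~\ref{lem:concentrate} gives homeomorphisms $f_r$, bi-Lipschitz on $\Omega$, such that $f_r\to v$ in $L^p(\Omega)$ and
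\[
\limsup_{r\to0}\int_\Omega|Df_r|^p\le C(n,p,\Omega)\bigl(1+\|Dv\|_{L^p(\R^n)}^p\bigr).
\]
For general $v$, smooth approximation and a diagonal choice give a sequence which is bounded in $W^{1,p}(\Omega)$ and converges to $v$ in $L^p(\Omega)$. Since $p>1$, it converges weakly.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Theorem~\ref{thm:rigid}, applied to a constant sequence, and by Theorem~\ref{thm:flex}(b), such a mapping exists exactly when $p_m\ge\lceil p\rceil$. This is equivalent to $m+1\ge n/(n-\lceil p\rceil)$.
\end{proof}

\end{document}
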